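# Single-Exponential Obstructions for Block Elimination Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a non-trivial minor-closed class $\mathcal G$, let $\mathcal G^{(k)}$ be the class of graphs whose block elimination distance to $\mathcal G$ is at most $k$. Diner, Giannopoulou, Stamoulis, and Thilikos bounded the size of the minor obstructions of $\mathcal G^{(k)}$ by an explicit function, a tower of exponentials whose height grows with $k$. We prove that these obstructions have at most $2^{f(s)\cdot k^6}$ vertices, where $s$ is the maximum size of an obstruction of $\mathcal G$. As some of them have at least $2^k$ vertices, this is optimal up to the degree of the polynomial. We obtain the same bound for elimination distance and for vertex-deletion distance to $\mathcal G$, where the known general bounds were four-fold exponential. Our results rest on a structural lemma: if many disjoint small vertex sets each destroy all solutions of a disjoint paths problem, then the graph has a long nested sequence of small separations.

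## 1 Introduction

A common way to measure how far a graph is from a class $\mathcal G$ is to count the rounds of vertex deletions needed to reach $\mathcal G$. If $\mathcal G$ is minor-closed, then so is the class of graphs within distance $k$ of it. By the Robertson–Seymour theorem, this class has finitely many *obstructions*, that is, minor-minimal non-members. The theorem does not say how large they are, and it is a bound on their size that makes the description effective.

**Block elimination distance.** Let $\mathcal A(\mathcal G)$ contain the graphs that belong to $\mathcal G$ after the deletion of one vertex. Let $\mathcal B(\mathcal G)$ and $\mathcal C(\mathcal G)$ contain the graphs all of whose blocks, respectively components, belong to $\mathcal G$. Diner, Giannopoulou, Stamoulis, and Thilikos [9] defined
$$\mathcal G^{(0)}=\mathcal B(\mathcal G),\qquad \mathcal G^{(k)}=\mathcal B(\mathcal A(\mathcal G^{(k-1)})).$$
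The *block elimination distance* $\mathsf{bed}_{\mathcal G}(G)$ is the least $k$ with $G\in\mathcal G^{(k)}$. Using $\mathcal C$ instead of $\mathcal B$ gives the *elimination distance* $\mathsf{ed}_{\mathcal G}$ of Bulian and Dawar [2, 3]. Using neither gives the *vertex-deletion distance*, and the graphs at vertex-deletion distance at most $k$ are the *$k$-apices* of $\mathcal G$. For the class $\mathcal E$ of edgeless graphs, $\mathsf{bed}_{\mathcal E}+1$ is the 2-treedepth of Huynh et al. [14].

**Bounding the obstructions.** Sau, Stamoulis, and Thilikos [20] proved that the obstructions of the $k$-apices of $\mathcal G$ have at most $2^{2^{2^{2^{\mathrm{poly}(k)}}}}$ vertices. Morelle, Sau, Stamoulis, and Thilikos [18] proved a bound of the same form for elimination distance. Both bounds become doubly exponential when $\mathcal G$ excludes an apex graph, and in all cases the degree of the polynomial depends on $\mathcal G$. These proofs first bound the treewidth using flat walls and then apply the technique of Lagergren [16]. The recent homogeneous wall lemma of Gorsky, Seweryn, and Wiederrecht [12] bears on the first of these steps, but not on the exponential losses of the second.

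Much better bounds are known in special cases. The obstructions for treedepth have $k^{O(k)}$ vertices [5], and those of the $k$-apices have polynomial size when $\mathcal G$ excludes a planar graph [11].

For block elimination distance, the only general bound we know of is that of [9]. It applies the result of [20] once for each of the $k$ levels, and so it is not elementary in $k$.

**Our results.** We prove that every obstruction of $\mathcal G^{(k)}$ has at most
$$2^{f(s)\cdot k^6}$$
vertices, where $f$ is computable and $s$ is the maximum number of vertices of an obstruction of $\mathcal G$ (Theorem 9). The parallel join operation of [9] produces obstructions with at least $2^k$ vertices, so only the degree of the polynomial can be improved. It also follows that the obstruction set can be constructed in doubly exponential time (Corollary 10).

The proof uses no flat walls and no induction on $k$. In Section 3 we show, in the manner of [16], that an obstruction has no long nested sequence of small separations. In Section 4 we attach a short sequence of deletions to each vertex of an obstruction and extract a sunflower from these sequences. We reach a contradiction because few petals can destroy any given subdivision of a small graph. This last fact is our main tool, and it is proved in Section 5.

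In Section 6 we derive the same bound for elimination distance and for $k$-apices, improving the bounds of [18, 20]. Section 7 states a conjecture.

## 2 Definitions and preliminary results

**Sets and integers.** We write $[p]=\{1,\dots,p\}$. The constants hidden in $O(\cdot)$ depend only on $s$, or only on the number $c$ of paths when we discuss linkages. We write $\tilde O(x)$ for $O(x\log^{O(1)}x)$.

A *sunflower* is a set of at least two tuples of the same length, each with distinct entries, with the following property. Call a position *constant* if all the tuples agree on it. The *petal* of a tuple is the set of its entries in the other positions, and the petals must be pairwise disjoint. We use this variant of the lemma of Erdős and Rado [10].

**Lemma 1.** *Let $r\ge2$ and $q\le m$. Every set of more than $(m^2r)^q$ tuples of length $q$, each with distinct entries, contains a sunflower of $r$ tuples.*

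*Proof.* We use induction on $q$, the case $q=0$ being vacuous. If there are no $r$ pairwise disjoint tuples, then some set of fewer than $mr$ elements meets every tuple. So more than $(m^2r)^{q-1}$ tuples have the same element in the same position. Remove this position and apply induction. ∎

**Basic concepts on graphs.** Graphs are finite and, except in Lemma 5, simple. For $R\subseteq V(G)$, let $N(R)$ be the set of vertices outside $R$ with a neighbor in $R$, and let $N[R]=R\cup N(R)$. A *separation* is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$. A *model* of a graph $T$ consists of disjoint connected *branch sets*, one for each vertex of $T$, such that the branch sets of adjacent vertices are joined by an edge. We write $\mathsf{pw}$ for pathwidth and $\mathsf{obs}(\mathcal G)$ for the set of obstructions of $\mathcal G$. A class is *non-trivial* if it contains a non-empty graph and does not contain all graphs.

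A *block* is a maximal connected subgraph with no cut-vertex. A 2-connected graph has at least three vertices. We use two standard facts:

- A 2-connected subgraph with two vertices in a block is contained in that block.
- Vertices that pairwise lie in a common block all lie in one block.

A *$j$-boundaried graph* has $j$ distinguished vertices, labeled by $[j]$. The graph $L\oplus F$ is obtained from two such graphs by identifying equally labeled vertices.

**Some observations.** Let $\mathcal G$ be non-trivial and minor-closed, with obstructions on at most $s$ vertices. Replacing $\mathcal G$ by $\mathcal B(\mathcal G)$ does not change $\mathcal G^{(k)}$, and the obstructions of $\mathcal B(\mathcal G)$ have at most $2s-1$ vertices [9, Section 4]. Moreover, $\mathcal B(\mathcal G)$ either contains all forests or equals $\mathcal E$. In the latter case $\mathcal G^{(1)}$ is the class of forests, and we may start from this class and decrease $k$ by one.

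So, after adjusting $s$, *we assume in Sections 2–4 that $\mathcal G=\mathcal B(\mathcal G)$ and that $\mathcal G$ contains all forests*. We write $\mathsf{bed}$ for $\mathsf{bed}_{\mathcal G}$. The following are immediate.

- $\mathsf{bed}$ is minor-monotone, and its value on a graph is the maximum of its values on the blocks.
- Deleting a vertex decreases $\mathsf{bed}$ by at most one.
- A block with positive $\mathsf{bed}$ is 2-connected and has a vertex whose deletion decreases its $\mathsf{bed}$.

In particular, all obstructions of $\mathcal G$ and of $\mathcal G^{(k)}$ are 2-connected.

**An alternative definition.** Given $\lambda:E(G)\to[k+1]$, let $G_{\ge h}$ be the spanning subgraph formed by the edges with label at least $h$. We call $\lambda$ *valid* if $G_{\ge k+1}\in\mathcal G$ and, for every $h\in[k]$ and every block of $G_{\ge h}$, the edges of that block with label $h$ have a common end.

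**Lemma 2.** *$G\in\mathcal G^{(k)}$ if and only if $G$ has a valid labeling $\lambda:E(G)\to[k+1]$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. If $\lambda$ is valid, then $G_{\ge2}\in\mathcal G^{(k-1)}$ and every block $B$ of $G$ has a vertex $x$ with $B\setminus x\subseteq G_{\ge 2}$. Hence $G\in\mathcal G^{(k)}$.

Conversely, choose in each block $B$ a vertex $x_B$ with $B\setminus x_B\in\mathcal G^{(k-1)}$, and give label 1 to the edges of $B$ incident with $x_B$. Each block of the graph formed by the other edges is a single vertex or lies in some $B\setminus x_B$. So this graph belongs to $\mathcal G^{(k-1)}$, and induction labels it with $2,\dots,k+1$. ∎

## 3 Chains in obstructions

A *$W$-chain of length $\ell$* is a sequence $R_1\subsetneq\dots\subsetneq R_\ell$ of vertex sets with $|N(R_i)|\le W$ for all $i$. It is *linked* if all the sets $N(R_i)$ have the same size $j$, and $|N(R)|\ge j$ whenever $R_1\subseteq R\subseteq R_\ell$. The next lemma is a standard uncrossing argument.

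**Lemma 3.** *Let $\nu\ge2$. A graph with a $W$-chain of length $(4\nu)^{W+1}$ has a linked $W$-chain of length $\nu$.*

*Proof.* The function $R\mapsto|N(R)|=|N[R]|-|R|$ is submodular. Given a $W$-chain $R_1,\dots,R_\ell$, let $\kappa\le W$ be its minimum over the sets between $R_1$ and $R_\ell$. We show by downward induction on $\kappa$ that $\ell\ge(4\nu)^{W+1-\kappa}$ suffices.

Let $S_1\subsetneq\dots\subsetneq S_x$ be a maximal chain of minimizers. If $x\ge\nu$, we are done. Otherwise put $S_0=R_1$ and $S_{x+1}=R_\ell$, and consider the sets $(R_i\cup S_y)\cap S_{y+1}$ for $0\le y\le x$. They have at most $W$ neighbors, because union or intersection with a minimizer does not increase $|N(\cdot)|$.

Each inclusion $R_i\subsetneq R_{i+1}$ stays strict for some $y$. So, for some $y$, at least $(\ell-1)/\nu-1\ge\ell/(4\nu)$ distinct such sets lie strictly between $S_y$ and $S_{y+1}$. They form a $W$-chain whose minimum exceeds $\kappa$, by maximality. This is impossible if $\kappa=W$, and otherwise induction applies. ∎

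We next count the ways in which one side of a separation can behave. The following is a weak form of the bound on representatives of Baste, Sau, and Thilikos.

**Proposition 4** ([1]). *Fix $s$, and let $j\le W$ with $W\ge2$. The $K_s$-minor-free $j$-boundaried graphs can be partitioned into $2^{O(W^2)}$ classes with the following property. Two graphs $L,L'$ of the same class have the same edges inside the boundary and, for every $j$-boundaried $F$ with these same boundary edges, $L\oplus F$ and $L'\oplus F$ have the same minors on at most $s$ vertices.*

Consider multigraphs in which some edges are red, and let $\oplus$ keep parallel edges. Call such a multigraph *good* if the red edges of each block have a common end. Write $L\sim L'$ if, for every $F$, the multigraph $L\oplus F$ is good exactly when $L'\oplus F$ is good.

**Lemma 5.** *For $j\le W$ with $W\geq 2$, the good simple $j$-boundaried graphs meet $2^{O(W\log W)}$ classes of $\sim$.*

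*Proof.* In each block $D$ of such a graph $L$, choose a vertex $x$ incident with all red edges of $D$. Change the non-red edges of $D$ so that $D$ becomes a fan with center $x$, that is, a path on $V(D)\setminus\{x\}$ together with all edges from $x$. For every $F$ and every vertex $z$, this preserves the vertex sets of the components of $(L\oplus F)\setminus z$. It therefore preserves which red edges share a block. So we may assume that $L$ has treewidth at most two.

Take a rooted binary tree decomposition of width at most two. For each boundary vertex, mark a node whose bag contains it, and close the marked set under lowest common ancestors. There are $O(W)$ marked nodes and $O(W)$ unmarked components of the tree, and each component is adjacent to at most two marked nodes. Thus $L$ is an edge-disjoint union of $O(W)$ subgraphs, each sharing at most six vertices with the other subgraphs and the boundary.

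Goodness is expressible in monadic second-order logic, so $\sim$ has finitely many classes for boundaries of size at most six [7]. Replace each subgraph by an equivalent one of constant size. The result is equivalent to $L$ and has $O(W)$ vertices and edges. There are $2^{O(W\log W)}$ such multigraphs. ∎

**Lemma 6.** *For $W>k\ge1$ there is an $\ell=2^{O(W^3\log W)}$ such that no graph in $\mathsf{obs}(\mathcal G^{(k)})$ has a $W$-chain of length $\ell$.*

*Proof.* Let $G\in\mathsf{obs}(\mathcal G^{(k)})$. By Lemma 3, it suffices to show that a linked $W$-chain $R_1,\dots,R_\nu$ in $G$ has length $2^{O(W^2\log W)}$. Let $j=|N(R_1)|$.

By Menger's theorem, $G[N[R_\nu]\setminus R_1]$ has $j$ disjoint paths from $N(R_1)$ to $N(R_\nu)$. Each of them meets each $N(R_i)$ exactly once, and we label $N(R_i)$ by $[j]$ accordingly. Let $L_i$ be the graph on $N[R_i]$ formed by the edges incident with $R_i$, and let $F_i=G\setminus R_i$. Both have boundary $N(R_i)$, and $G=L_i\oplus F_i$. Contracting along the paths shows that, for $i\le i'$ and every $F$, the graph $L_i\oplus F$ is a minor of $L_{i'}\oplus F$.

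For $i<\nu$, the graph $L_i\oplus F_{i+1}$ is a minor of $G$ with fewer vertices. So it has a valid labeling $\lambda_i$. The *state* of $i$ consists of the following data, taken with respect to $\lambda_i$:

- for each $h\in[k]$, the $\sim$-class of $(L_i)_{\ge h}$, where the edges with label $h$ are red;
- the class, in the sense of Proposition 4, of $(L_i)_{\ge k+1}$ together with the boundary edges of $F_{i+1}$ that have label $k+1$.

The last graph belongs to $\mathcal G$, so it is $K_s$-minor-free. Hence there are $2^{O(kW\log W+W^2)}$ states.

Suppose that $i<i'$ have the same state. Then $\lambda_{i'}$ on $L_{i'}$ and $\lambda_i$ on $F_{i+1}$ form a valid labeling of $L_{i'}\oplus F_{i+1}$. This graph contains $L_{i+1}\oplus F_{i+1}=G$ as a minor, a contradiction. So $\nu-1$ is at most the number of states. ∎

## 4 The size of the obstructions

**Linkages and blockers.** A *linkage* is a subgraph whose components are paths, possibly with a single vertex. The ends of the paths are its *terminals*, and its *pattern* records which terminals are ends of the same path. A *$\theta$-linkage* is a linkage with pattern $\theta$. A *$\theta$-blocker* is a vertex set that meets every $\theta$-linkage.

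The next lemma is our main tool. We defer its proof to Section 5.

**Lemma 7.** *For all $c$ and $m\ge2$ there is a $W=\tilde O(m)$, with $W\ge m$, such that the following holds for every $\ell\geq 1$. Let $H$ be a graph that has a $\theta$-linkage with at most $c$ paths. If $H$ has $(2^{W^2}\ell)^m$ pairwise disjoint $\theta$-blockers, each of size at most $m$, then $H$ has a $W$-chain of length $\ell$.*

**Frames.** A *frame* is a graph $\Theta$ with $V(\Theta)\subseteq V(G)$, and its *size* is $|V(\Theta)|+|E(\Theta)|$. A *realization* of $\Theta$ is a subgraph of $G$ obtained by replacing the edges of $\Theta$ with internally disjoint paths. We need two kinds of frames.

First, a cycle through two given vertices realizes a triangle that contains them.

Second, every subgraph $B\notin\mathcal G$ contains a realization of a 2-connected frame $\Theta\notin\mathcal G$ of size $O(s^2)$. To see this, take a minimal subgraph of $B$ with a model of some $Z\in\mathsf{obs}(\mathcal G)$. It is 2-connected because $Z$ is. Its branch sets induce trees whose leaves are ends of the edges representing $E(Z)$. Dissolve the vertices of degree two that are not such ends. Every realization of the resulting frame is 2-connected and lies outside $\mathcal G$.

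Fix $c=O(s^2)$ bounding the size of both kinds of frames, and let $k\ge1$ and $m=k+1$. Take $W$ from Lemma 7, take $\ell$ from Lemma 6 applied to $W+k$, and set
$$\rho=(2^{W^2}\ell)^m=2^{\tilde O(k^4)}.$$

**Lemma 8.** *Let $G\in\mathsf{obs}(\mathcal G^{(k)})$, let $C$ be a set of at most $k$ vertices, and let $\Theta$ be a frame of size at most $c$ that is realized in $G\setminus C$. Let $\mathcal P$ be a family of pairwise disjoint subsets of $V(G)\setminus C$, each of size at most $m$. Then $\Theta$ is realized in $G\setminus(C\cup P)$ for all but fewer than $\rho$ of the sets $P\in\mathcal P$.*

*Proof.* Fix a realization in $G\setminus C$. The vertices of $\Theta$ and the non-empty interiors of the paths of the realization form a linkage with at most $c$ paths. Let $\theta$ be its pattern. Every $\theta$-linkage extends to a realization with the same vertex set, so every exceptional set $P$ is a $\theta$-blocker of $G\setminus C$.

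If there were $\rho$ of them, Lemma 7 would give a $W$-chain of length $\ell$ in $G\setminus C$. This is a $(W+k)$-chain in $G$, contradicting Lemma 6. ∎

**Theorem 9.** *There is a computable function $f$ with the following property. Let $\mathcal G$ be a non-trivial minor-closed class whose obstructions have at most $s$ vertices, and let $k\ge1$. Then every graph in $\mathsf{obs}(\mathcal G^{(k)})$ has at most $2^{f(s)\cdot k^6}$ vertices.*

*Proof.* We make the assumptions of Section 2. Let $G\in\mathsf{obs}(\mathcal G^{(k)})$, and set
$$\gamma=32(k+2)^2,\qquad r=\gamma^k(100\gamma\rho)^2.$$
We prove that $|V(G)|\le(k+1)(m^2r)^m$. This is $2^{\tilde O(k^5)}$, and the hidden constants are computable from those in the cited propositions. Assume that $G$ has more vertices.

*Deletion sequences.* For each vertex $a$, fix an edge $e_a$ incident with it. We construct vertices $x_1^a,x_2^a,\dots$ such that, with $X_i^a=\{x_1^a,\dots,x_i^a\}$, the edge $e_a$ lies in a block $B_i^a$ of $G\setminus X_i^a$ satisfying
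$$\mathsf{bed}(B_i^a)\ge k-i+1\quad\text{and}\quad\mathsf{bed}(B_i^a\setminus e_a)\le k-i.\tag{1}$$
This holds for $B_0^a=G$. Suppose that $i<k$ and that some vertex $x$ of $B_i^a$ satisfies
$$\mathsf{bed}\big((B_i^a\setminus e_a)\setminus x\big)\le k-i-1.\tag{2}$$
Then put $x_{i+1}^a=x$. By (1), some block of $B_i^a\setminus x$ has $\mathsf{bed}$ at least $k-i$, and by (2) this block contains $e_a$. It is thus the block $B_{i+1}^a$, and (1) holds for $i+1$. We stop when $i=k$ or when no vertex satisfies (2). By (1), all the blocks $B_i^a$ are 2-connected.

More than $(m^2r)^m$ vertices $a$ stop at the same index $j\le k$. By Lemma 1, there is a set $I$ of $r$ of them whose tuples $(a,x_1^a,\dots,x_j^a)$ form a sunflower. Let $P_a$ be the petal of the tuple of $a$, and note that $a\in P_a$. Let $C_i$ be the set of those entries among $x_1^a,\dots,x_i^a$ that are in constant positions. Then
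$$B_i^a\subseteq G\setminus C_i\quad\text{and}\quad G\setminus(C_i\cup P_a)\subseteq G\setminus(X_i^a\cup\{a\}).\tag{3}$$
A set $J\subseteq I$ is *anchored at level $i$* if two distinct vertices $u,u'$, its *anchors*, lie in $B_i^a$ for all $a\in J$.

*Claim 1:* Let $J$ be anchored at level $i$ by $u,u'$, and let $w,w'$ be vertices of $B_i^{a'}$ for some $a'\in J$. Then, for all but at most $6\rho$ of the $a\in J$, the vertices $u,u',w,w'$ lie in one block of $B_i^a\setminus a$.

*Proof of Claim 1:* Any two of these vertices lie on a cycle of $B_i^{a'}\subseteq G\setminus C_i$. Apply Lemma 8 to each of the at most six pairs. By (3), for all but at most $6\rho$ of the $a\in J$, the vertices pairwise lie on cycles of $G\setminus(X_i^a\cup\{a\})$. They then lie in one block of this graph. That block contains $u$ and $u'$, so it is contained in $B_i^a$. ⋄

*Claim 2:* Let $J$ be anchored at level $i$, with $|J|\ge24\rho$. For each $a\in J$, let $D_a$ be a 2-connected subgraph of $B_i^a$ and let $y_a$ be a vertex. Suppose that the $y_a$ are pairwise distinct, or that they all equal a vertex lying in no $D_a$. Then one of the following holds:

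- (α) some two distinct vertices both lie in $D_a$ for at least $|J|/\gamma$ of the $a\in J$;
- (β) for some $a'\in J$, we have $D_{a'}\subseteq B_i^a\setminus\{a,y_a\}$ for at least $|J|/4$ of the $a\in J$.

*Proof of Claim 2:* Put $Q_a=P_a\cup\{y_a\}$ if the $y_a$ are distinct, and $Q_a=P_a$ otherwise. The union $U$ of these sets has at most $(k+2)|J|$ vertices, and each vertex lies in at most two of them.

Suppose that every $D_{a'}$ meets at least $|J|/2$ of the sets $Q_a$. Then every $D_{a'}$ contains at least $|J|/4$ vertices of $U$, and hence at least a $1/\gamma$ fraction of the pairs in $U$. Averaging gives (α).

Otherwise some $D_{a'}$ avoids $Q_a$ for more than $|J|/2$ of the $a\in J$. For these $a$, it is a subgraph of $G\setminus(X_i^a\cup\{a,y_a\})$, by (3). Fix two vertices of $D_{a'}$. By Claim 1, both lie in $B_i^a$ for all but $6\rho\le|J|/4$ of these $a$, and then $D_{a'}\subseteq B_i^a$. This gives (β). ⋄

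*Claim 3:* Some $J\subseteq I$ with $|J|\ge(100\gamma\rho)^2$ is anchored at level $j$.

*Proof of Claim 3:* The set $I$ is anchored at level 0. Suppose that $J$ is anchored at level $i<j$ and $|J|\ge r/\gamma^i$. Apply Claim 2 with $D_a=B_{i+1}^a$ and $y_a=x_{i+1}^a$. Its hypothesis holds because the tuples form a sunflower.

Outcome (β) would place a graph with $\mathsf{bed}$ at least $k-i$ inside $(B_i^a\setminus e_a)\setminus x_{i+1}^a$, contradicting (2). So (α) holds, and a subset of size at least $r/\gamma^{i+1}$ is anchored at level $i+1$. ⋄

Fix $J$ as in Claim 3, with anchors $u,u'$. We distinguish two cases.

*Case 1: $j=k$.* Take $a'\in J$. By (1), $B_k^{a'}\notin\mathcal G$, so $B_k^{a'}$ contains a realization of a 2-connected frame $\Theta\notin\mathcal G$ of size at most $c$. Let $w,w'$ be two vertices of $\Theta$.

By Lemma 8 and Claim 1, there is an $a\in J$ such that $\Theta$ is realized in $G\setminus(X_k^a\cup\{a\})$ and $w,w'\in V(B_k^a)$. This realization is 2-connected, so it lies in $B_k^a\setminus a$. Thus $B_k^a\setminus e_a\notin\mathcal G$, contradicting (1).

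*Case 2: $j<k$.* Put $t=k-j\ge1$ and $H_a=B_j^a\setminus e_a$. By (1) and the stopping rule, $\mathsf{bed}(H_a)\le t$ and $\mathsf{bed}(H_a\setminus x)\ge t$ for every vertex $x$ of $H_a$.

By Claim 1, after discarding at most $6\rho$ members of $J$, the anchors $u,u'$ lie in a block $M_a$ of $H_a$ for every $a\in J$. Choose $y_a\in V(M_a)$ with
$$\mathsf{bed}(M_a\setminus y_a)\le t-1.\tag{4}$$
Let $D_a$ be a block of $H_a\setminus y_a$ with $\mathsf{bed}(D_a)\ge t$. Pass to a subset of $J$ of size at least $\sqrt{|J|}\ge50\gamma\rho$ on which the $y_a$ are all equal or pairwise distinct, and apply Claim 2.

In either outcome, we obtain two distinct vertices $w,w'$ of some $D_{a'}$ and more than $6\rho$ indices $a$ with the following property: $H_a\setminus y_a$ has a 2-connected subgraph $D'_a$ that contains $w,w'$ and satisfies $\mathsf{bed}(D_a')\ge t$. By Claim 1, for one of these indices the vertices $u,u',w,w'$ lie in one block of $B_j^a\setminus a$, and hence in $M_a$. Then $D'_a\subseteq M_a\setminus y_a$, contradicting (4). ∎

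For $k\ge1$, the parallel join of two copies of an obstruction of $\mathcal G^{(k)}$ is an obstruction of $\mathcal G^{(k+1)}$ with twice as many vertices [9, Section 6]. So the largest obstruction of $\mathcal G^{(k)}$ has between $2^k$ and $2^{O(k^6)}$ vertices.

**Corollary 10.** *For every non-trivial minor-closed class $\mathcal G$, the set $\mathsf{obs}(\mathcal G^{(k)})$ has $2^{2^{O(k^6)}}$ members and can be constructed in time $2^{2^{O(k^6)}}$.*

*Proof.* Enumerate the graphs within the bound of Theorem 9. Test each of them, and each of its minors, for membership in $\mathcal G^{(k)}$ by trying all labelings in Lemma 2. ∎

## 5 Structure of graphs with many disjoint blockers

In this section we prove Lemma 7. Throughout, $\theta$ is a pattern with at most $c$ paths, and $T_d$ is the complete binary tree with $2^{d+1}-1$ vertices.

**Vital linkages.** A linkage is *vital* if it spans the graph and no other linkage has its pattern.

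**Proposition 11** (Robertson and Seymour [19]; see also [4, 15]). *There is a computable function $w$ such that every graph having a vital linkage with at most $c$ paths has treewidth at most $w(c)$.*

**Proposition 12** (Thomas [21]). *Every graph has a tree decomposition of minimum width such that, for any two nodes $t,t'$, the maximum number of disjoint paths between their bags equals the minimum size of a bag on the path from $t$ to $t'$.*

We need Proposition 11 for pathwidth. This strengthening also goes back to [19], and we include a derivation for completeness.

**Lemma 13.** *There is a computable function $p_0$ such that every graph $H$ having a vital linkage $\mathcal L$ with at most $c$ paths satisfies $\mathsf{pw}(H)\le p_0(c)$.*

*Proof.* Take a rooted decomposition as in Proposition 12, of width at most $w=w(c)$, with bags $\beta_t$. Let $H_t$ be the subgraph induced by the bags of $t$ and its descendants. Call $t$ *heavy* if $\mathsf{pw}(H_t)>2w+2$, and a *fork* if it has at least two heavy children.

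If no downward path has more than $x$ forks, then $\mathsf{pw}(H)\le(x+3)(w+1)$. This follows by induction on $x$. Walk down through heavy children until reaching a fork or a node with no heavy child. Then concatenate path decompositions for the subtrees hanging off this walk, adding to each the bag of its parent.

So, if $\mathsf{pw}(H)$ is large enough, some downward path has as many forks as we wish. Bag sizes take at most $w+2$ values. By repeatedly passing to a subpath that avoids the smallest bags, we find nodes $t_1,\dots,t_\nu$ in downward order, with $\nu$ as large as we wish, such that:

- their bags have the same size $j$;
- no bag between them is smaller;
- a fork lies strictly between any two consecutive ones.

Let $S_i=H_{t_i}\setminus(V(H_{t_{i+1}})\setminus\beta_{t_{i+1}})$. It contains $H_t$ for some heavy $t$, so $\mathsf{pw}(S_i)>2j$. It also contains $j$ disjoint paths between $\beta_{t_i}$ and $\beta_{t_{i+1}}$, and we can choose them to miss a vertex of $S_i$. Indeed, otherwise every vertex of $S_i$ lies in a separator of size $j$ between the two bags. By uncrossing, a maximal nested sequence of such separators then covers $S_i$, and the unions of consecutive members form a path decomposition of width less than $2j$.

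Label the bags $\beta_{t_i}$ by $[j]$ along the chosen paths. Call terminals and vertices of $\beta_{t_i}$ *special*. For each $i$, record which terminals lie in $H_{t_i}$, which labels they carry, and which pairs of special vertices are joined by a subpath of $\mathcal L\cap H_{t_i}$ with no special vertex inside. The number of records is bounded in terms of $c$, so some $i<i'$ have the same record.

Contract the chosen paths between $\beta_{t_i}$ and $\beta_{t_{i'}}$. Then $\mathcal L\cap H_{t_{i'}}$ and the part of $\mathcal L$ outside $H_{t_i}$ form a linkage with the pattern of $\mathcal L$. Undoing the contractions gives a linkage of $H$ with this pattern that misses a vertex of $S_i$, a contradiction. ∎

**Avoiding most of a binary tree.** Set $p=3(p_0(c)+1)$. Reducing to a vital linkage by an extremal choice is a familiar device [15, 19]. Here we apply it to a tree.

**Lemma 14.** *If $H$ has a $\theta$-linkage and a model of $T_d$, then some $\theta$-linkage meets at most $(2d+4)^p$ branch sets of the model.*

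*Proof.* Define the *rank* of a forest as follows. The empty forest has rank 0, and the rank of a forest is the largest rank of a component. The rank of a tree $F$ is one plus the minimum rank of $F\setminus V(Q)$ over all paths $Q$ of $F$. By induction, rank is minor-monotone.

A tree has rank at most its pathwidth plus one, because some path meets all non-empty bags of a path decomposition. Also, a path in $T_d$ has at most $2d+1$ vertices and its removal leaves at most $2d+3$ components. So a subtree of $T_d$ of rank $i$ has at most $(2d+4)^i$ vertices.

Let $F$ be a tree in $H$ made of spanning trees of the branch sets and one edge for each edge of $T_d$. Choose a $\theta$-linkage $\mathcal L$ minimizing $|E(\mathcal L)\setminus E(F)|$. We may assume that $\mathcal L$ meets $F$. Let $F_0$ be the minimal subtree of $F$ containing $V(\mathcal L)\cap V(F)$. The branch sets met by $F_0$ form a subtree of $T_d$ that is a minor of $F_0$. So it suffices to show that $F_0$ has rank at most $p$.

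Root $F_0$ at a vertex of $\mathcal L$. Mark all edges of $F_0\cap\mathcal L$. For each vertex of $F_0$ outside $\mathcal L$, also mark an edge to one of its children; such a vertex is not a leaf. The components of $F_0$ restricted to the marked edges are called *cells*. Each cell consists of one component of $F_0\cap\mathcal L$, which is a path, and possibly one more path descending to its top vertex.

Contract all cells in $\mathcal L\cup F_0$, obtaining a simple graph $H^*$. The images of $\mathcal L$ and $F_0$ are a spanning linkage $\mathcal L^*$ and a tree $F^*$. The edges of $\mathcal L^*$ correspond bijectively to $E(\mathcal L)\setminus E(F)$. Another linkage of $H^*$ with the same pattern would omit an edge of $\mathcal L^*$. It would therefore lift to a $\theta$-linkage of $H$ with fewer edges outside $F$. Hence $\mathcal L^*$ is vital, and by Lemma 13 the rank of $F^*$ is at most $p_0(c)+1$.

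Finally, the rank of $F_0$ is at most three times that of $F^*$. Given a path $Q^*$ of $F^*$, take a path $Q$ of $F_0$ meeting all cells that are contracted onto $Q^*$. Each component of $F_0\setminus V(Q)$ sends just one edge to $Q$, so it contains at most one connected piece of these cells. That piece is a union of at most two disjoint paths. Thus three rounds of path removals delete the preimage of $Q^*$, and the inequality follows by induction. ∎

**Separating the blockers.** We use the theorem on confluent flows of Chen, Kleinberg, Lovász, Rajaraman, Sundaram, and Vetta, in the following form.

**Proposition 15** ([6]). *Let $U$ and $Y$ be vertex sets of a graph, with $|Y|=n$. Suppose that one unit of flow can be sent fractionally from every vertex of $U$ to $Y$ so that each vertex, including sources and sinks, carries at most $\mu$ units. Then $U$ is covered by disjoint connected sets, each containing exactly one vertex of $Y$ and at most $(1+\ln n)\mu$ vertices of $U$.*

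Given $m\ge2$, let $d\ge2$ be minimal such that $n=2^{d+1}-1$ satisfies
$$n>m\big(1+(2d+4)^p(1+\ln n)\big).\tag{5}$$
Then $n=\tilde O(m)$. The way the tree is grown in the next proof is due to Diestel [8]; see also [17].

**Lemma 16.** *Let $H$ have a $\theta$-linkage, and let $U$ be the union of a non-empty family of pairwise disjoint $\theta$-blockers of size at most $m$. Then $H$ has a separation $(A,B)$ of order at most $n$ such that $|A\cap U|>|U|/n$ and $|B\cap U|>|U|/n$.*

*Proof.* Suppose not, and put $\mu=|U|/n$. Call a separation $(A,B)$ of order at most $n$ *small* if $|A\cap U|\le\mu$. Since $n\ge7$, exactly one of $(A,B)$ and $(B,A)$ is small. Write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$.

Order the vertices $t_1,\dots,t_n$ of $T_d$ so that each, except the first, has exactly one earlier neighbor. For $0\le i\le n$, we construct a small separation $(A_i,B_i)$ of order $i$ such that:

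- it is maximal among the small separations of order at most $i$;
- $H[A_i]$ has a model of $T_d[\{t_1,\dots,t_i\}]$ in which each branch set contains exactly one vertex of $A_i\cap B_i$.

For $i=0$, take any maximal small separation of order 0. Now let $i<n$. Every $y\in A_i\cap B_i$ has a neighbor in $B_i\setminus A_i$, since otherwise $(A_i,B_i\setminus\{y\})$ contradicts maximality. So we can choose $x\in B_i\setminus A_i$ adjacent to the branch set of the earlier neighbor of $t_{i+1}$; for $i=0$, any $x\in B_0$ will do. Let $\{x\}$ be the branch set of $t_{i+1}$.

The separation $(A_i\cup\{x\},B_i)$ is small, because $|B_i\cap U|>\mu$. Let $(A_{i+1},B_{i+1})$ be a maximal small separation of order at most $i+1$ above it. A separation of order at most $i$ between these two would be small, contradicting the maximality of $(A_i,B_i)$. By Menger's theorem, the two separators are joined by $i+1$ disjoint paths in $H[A_{i+1}\cap B_i]$. We extend the branch sets along these paths, which completes the construction.

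Let $Y=A_n\cap B_n$. We show that, in $H[B_n]$, one unit can be sent from every vertex of $U\cap B_n$ to $Y$ with vertex capacities $\mu$. For $Y'\subseteq B_n$, let $B'$ consist of $Y'$ and all vertices of $B_n$ with no path to $Y$ in $H[B_n]\setminus Y'$. By the max-flow min-cut theorem, it suffices to show that $|B'\cap U|\le\mu|Y'|$.

This is clear if $|Y'|\ge n$. Otherwise $((V(H)\setminus B')\cup Y',B')$ is a separation of order less than $n$ above $(A_n,B_n)$. It is not small, so $|B'\cap U|\le\mu$. This settles the case $Y'\neq\emptyset$. If $Y'=\emptyset$, then $(A_n\cup B',B_n\setminus B')$ is a separation of order $n$ whose second side has at least $|U|-2\mu>\mu$ vertices of $U$. It is therefore small, and maximality gives $B'=\emptyset$.

Apply Proposition 15 in $H[B_n]$, and add each resulting set to the branch set containing its vertex of $Y$. We obtain a model of $T_d$ that covers $U\cap B_n$, with at most $(1+\ln n)\mu$ of these vertices in each branch set. By Lemma 14 and (5), some $\theta$-linkage contains at most
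$$\mu+(2d+4)^p(1+\ln n)\mu<|U|/m$$
vertices of $U$. But it must meet each of at least $|U|/m$ disjoint blockers inside $U$, a contradiction. ∎

The last ingredient is a theorem of Hodor, La, Micek, and Rambaud.

**Proposition 17** ([13]). *Let $T$ be a non-empty forest, $H$ a graph, and $S\subseteq V(H)$. Suppose that $H$ has no model of $T$ in which every branch set meets $S$. Then some induced subgraph $H_0$ containing $S$ has a path decomposition of width at most $2|V(T)|-2$ such that each component of $H\setminus V(H_0)$ has all its neighbors in one bag.*

*Proof of Lemma 7.* Fix $d_0$, depending only on $c$, with $|V(T_{d_0})|>(2d_0+4)^p$. Set
$$b=2|V(T_{d_0})|,\quad z=2b\ell,\quad \Lambda=(6n+2c+2)^{2(6n+2c)},\quad r_q=(8znm\Lambda)^q.$$
Choose $W=O(n)$ with $W\ge6n(b+1)$ and $2^{W^2}\ge16bnm\Lambda$. Then $r_m\le(2^{W^2}\ell)^m$. The lemma is the case $q=m$ and $R=V(H)$ of the following statement, which we prove by induction on $q\le m$.

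> Let $H$ have a $\theta$-linkage, and let $R\subseteq V(H)$ satisfy $|N(R)|\le6n$. If $R$ contains a family $\mathcal P$ of $r_q$ pairwise disjoint $\theta$-blockers of size at most $q$, then $H$ has a $W$-chain of length $\ell$ consisting of subsets of $R$.

The case $q=0$ is vacuous, as the empty set is not a blocker. Let $q\ge1$, and suppose that there is no such chain. We may assume that the members of $\mathcal P$ are inclusion-minimal blockers. Put $\sigma=\Lambda r_{q-1}$, so that $r_q=8znm\sigma$. A set *cuts* $P\in\mathcal P$ if it meets $P$ and does not contain it.

*Claim 1:* Every $R'\subseteq R$ with $|N(R')|\le6n$ cuts fewer than $\sigma$ members of $\mathcal P$.

*Proof of Claim 1:* Let $K$ consist of $N(R')$ and the terminals outside $R'$, so that $|K|\le6n+2c$. Let $P$ be cut by $R'$ and disjoint from $K$. By minimality, some $\theta$-linkage $\mathcal L_P$ avoids $P\setminus R'$.

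The graph $\mathcal L_P\setminus R'$ is a union of paths with ends in $K$. Split these paths into *segments* at the vertices of $K$, and let $\Gamma_P$ be the graph on $K$ with an edge between the ends of each segment. It has maximum degree at most two, so there are at most $(|K|+1)^{2|K|}$ possibilities for it. If $R'$ cuts $\sigma$ members, then $r_{q-1}$ of them avoid $K$ and have the same graph $\Gamma_P$. Let $P_0$ be one of these.

Let $H'$ be the spanning subgraph of $H$ formed by the edges incident with $R'$ and the edges of $\mathcal L_{P_0}$. It has a $\theta$-linkage. Each of its $\theta$-linkages uses every segment of $\mathcal L_{P_0}$ either entirely or not at all.

Let $P$ be one of the $r_{q-1}$ selected blockers, and suppose that a $\theta$-linkage of $H'$ avoids $P\cap R'$. Replacing its segments by the corresponding segments of $\mathcal L_P$ gives a $\theta$-linkage of $H$ that avoids $P$, which is impossible. So the sets $P\cap R'$ are disjoint $\theta$-blockers of $H'$, each of size at most $q-1$.

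By induction, $H'$ has a $W$-chain of length $\ell$ consisting of subsets of $R'$. These sets have the same neighbors in $H'$ and in $H$, a contradiction. ⋄

For every vertex set $R'$ and every separation $(A,B)$ of order at most $n$, we have
$$|N(R'\setminus A)|+|N(R'\setminus B)|\le|N(R')|+2n.\tag{6}$$
In particular, one of $R\setminus A$ and $R\setminus B$ has at most $4n$ neighbors. A member of $\mathcal P$ that lies in neither of these two sets either meets $A\cap B$ or is cut by both. By Claim 1,
$$\text{all but at most }n+\sigma\le2\sigma\text{ members of }\mathcal P\text{ lie in }A\setminus B\text{ or in }B\setminus A.\tag{7}$$

*Claim 2:* There are $b\ell$ pairwise disjoint connected subsets of $R$, each having at most $6n$ neighbors and containing a member of $\mathcal P$.

*Proof of Claim 2:* The *weight* of a set is the number of members of $\mathcal P$ that it contains. Start with the single set $R$ and repeat the following step $z-1$ times. Take a current set $R'$ of largest weight $x$, apply Lemma 16 to the members it contains, and replace $R'$ by $R'\setminus A$ and $R'\setminus B$.

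By (7), each step lowers the total weight by at most $2\sigma$. So the total stays at least $r_q/2$, and $x\ge r_q/(2z)=4nm\sigma$. Each of $A$ and $B$ meets more than $x/(nm)\ge4\sigma$ of the members contained in $R'$. By (7), both new sets have weight at least $2\sigma$.

By (6), the neighborhood sizes of the $z$ final sets sum to at most $6n+2n(z-1)\le3nz$. Hence at least $z/2=b\ell$ of them have at most $6n$ neighbors. Let $R'$ be one of these. Some component of $H[R']$ contains a member of $\mathcal P$. Otherwise, a uniformly random union of components would cut each of at least $2\sigma$ members with probability at least $1/2$, and some union would contradict Claim 1. This component has at most $6n$ neighbors, and we take one such component for each $R'$. ⋄

Let $H^*$ be obtained from $H[R]$ by contracting each set of Claim 2 to a vertex, and let $S$ be the set of these $b\ell$ vertices. Suppose that $H^*$ has a model of $T_{d_0}$ in which every branch set meets $S$. Then $H$ has a model of $T_{d_0}$ in which every branch set contains a blocker. This contradicts Lemma 14 and the choice of $d_0$.

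So Proposition 17 gives bags $Z_1,\dots,Z_y$ of size at most $b$ that cover $S$. Assign each remaining component of $H^*$ to a bag containing its neighbors, and put $Z_{y+1}=\emptyset$. Let $R_i^*$ be the union of $Z_1,\dots,Z_i$ and the components assigned to them, minus the vertices of $Z_{i+1}\setminus S$. Let $R_i\subseteq R$ be its preimage under the contraction.

We have $R_i\subseteq R_{i+1}$. Every neighbor of $R_i$ in $H$ lies in $N(R)$, or in $Z_{i+1}\setminus S$, or in the neighborhood of a set contracted to a vertex of $Z_{i+1}\cap S$. Thus $|N(R_i)|\le6n(b+1)\le W$. Finally, $|R_i^*\cap S|$ grows from 0 to $b\ell$ in steps of at most $b$, so at least $\ell$ of the sets $R_i$ are distinct. They form the required chain, a contradiction. ∎

## 6 Elimination distance and apices

Lemmas 3 and 7 do not mention blocks, and the rest of the argument adapts to the other two distances.

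**Theorem 18.** *There is a computable function $f$ with the following property. Let $\mathcal G$ be a non-trivial minor-closed class whose obstructions have at most $s$ vertices, and let $k\ge1$. Then the obstructions of $\{G\mid\mathsf{ed}_{\mathcal G}(G)\le k\}$ and those of the $k$-apices of $\mathcal G$ have at most $2^{f(s)\cdot k^6}$ vertices.*

*Proof.* For elimination distance, replace $\mathcal G$ by $\mathcal C(\mathcal G)$, whose obstructions are connected and have at most $s$ vertices [3]. In Sections 2–4, read $\mathsf{ed}_{\mathcal G}$ for $\mathsf{bed}$, "component" for "block", and "connected with at least two vertices" for "2-connected".

The two facts on blocks and the three properties of $\mathsf{bed}$ in Section 2 remain true. The assumption on forests is not needed, since a component outside $\mathcal G$ has at least two vertices. In Lemma 5, replacing each component of $L$ by a fan preserves the vertex sets of the components of $L\oplus F$. In Claim 1 of Theorem 9, a path between two vertices, which realizes a single edge, replaces a cycle through them. All other steps are unchanged.

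Now let $G$ be an obstruction of the $k$-apices of $\mathcal G$, with no further assumption on $\mathcal G$. In the proof of Lemma 6, replace $\lambda_i$ by a set $X_i$ of at most $k$ vertices whose deletion from $L_i\oplus F_{i+1}$ leaves a graph in $\mathcal G$. Let the state of $i$ consist of:

- the labels of the boundary vertices in $X_i$;
- the number $|X_i\cap R_i|$;
- the class, in the sense of Proposition 4, of $L_i\setminus X_i$ together with the boundary edges of $F_{i+1}\setminus X_i$.

If $i<i'$ have the same state, then $X_{i'}$ on $L_{i'}$ and $X_i$ on $F_{i+1}$ show that $L_{i'}\oplus F_{i+1}$ is a $k$-apex of $\mathcal G$. This is a contradiction as before. So Lemma 6 holds for $G$, and hence so does Lemma 8.

For each vertex $a$, choose a set $X^a\subseteq V(G)\setminus\{a\}$ of size at most $k$ with $G\setminus(X^a\cup\{a\})\in\mathcal G$. Form a tuple that lists $a$ and then $X^a$. If $|V(G)|>(k+1)(m^2\rho)^m$, then Lemma 1 gives a sunflower of $\rho$ of these tuples.

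Its set $C$ of constant entries has size at most $k$, so $G\setminus C\notin\mathcal G$. As in Section 4, $G\setminus C$ contains a realization of a frame $\Theta\notin\mathcal G$ of size $O(s^2)$, now not necessarily connected. By Lemma 8, $\Theta$ is realized in $G\setminus(X^a\cup\{a\})$ for some $a$, a contradiction. ∎

## 7 A conjecture on the size of the obstructions

The proof of Theorem 9 gives the bound $2^{\tilde O(k^5)}$, while the lower bound is $2^k$. Three factors of about $k$ in the exponent come from Lemma 3, from the induction in Lemma 7, and from the sunflower lemma. We do not know whether any of them is necessary. The bound for treedepth in [5] suggests the following.

**Conjecture 19.** *For every non-trivial minor-closed class $\mathcal G$, the obstructions of $\mathcal G^{(k)}$ have $2^{O(k\log k)}$ vertices.*

Our argument does not give an algorithm with single-exponential dependence on $k$. We leave open whether $\mathsf{bed}_{\mathcal G}(G)\le k$ can be decided in time $2^{\mathrm{poly}(k)}\cdot|V(G)|^{O(1)}$.

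## References

[1] J. Baste, I. Sau, D. M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. *SIAM J. Comput.* 52, 2023. arXiv:1907.04442.

[2] J. Bulian, A. Dawar. Graph isomorphism parameterized by elimination distance to bounded degree. *Algorithmica* 75, 2016.

[3] J. Bulian, A. Dawar. Fixed-parameter tractable distances to sparse graph classes. *Algorithmica* 79, 2017.

[4] D. Cavallaro, M. Gorsky, S. Kreutzer, D. M. Thilikos, S. Wiederrecht. Optimal bounds for the $k$-disjoint paths problem. arXiv:2605.14902, 2026.

[5] J. Chen, W. Czerwiński, Y. Disser, A. E. Feldmann, D. Hermelin, W. Nadara, Ma. Pilipczuk, Mi. Pilipczuk, M. Sorge, B. Wróblewski, A. Zych-Pawlewicz. Efficient fully dynamic elimination forests with applications to detecting long paths and cycles. *SODA*, 2021.

[6] J. Chen, R. D. Kleinberg, L. Lovász, R. Rajaraman, R. Sundaram, A. Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. *J. ACM* 54(4), 2007.

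[7] B. Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. *Inform. and Comput.* 85, 1990.

[8] R. Diestel. Graph minors I: a short proof of the path-width theorem. *Combin. Probab. Comput.* 4, 1995.

[9] Ö. Y. Diner, A. C. Giannopoulou, G. Stamoulis, D. M. Thilikos. Block elimination distance. arXiv:2103.01872, 2021.

[10] P. Erdős, R. Rado. Intersection theorems for systems of sets. *J. London Math. Soc.* 35, 1960.

[11] F. V. Fomin, D. Lokshtanov, N. Misra, S. Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. *FOCS*, 2012.

[12] M. Gorsky, M. T. Seweryn, S. Wiederrecht. The price of homogeneity is polynomial. arXiv:2602.01882, 2026.

[13] J. Hodor, H. La, P. Micek, C. Rambaud. Quickly excluding an apex-forest. arXiv:2404.17306, 2024.

[14] T. Huynh, G. Joret, P. Micek, M. T. Seweryn, P. Wollan. Excluding a ladder. *Combinatorica* 42, 2022.

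[15] K. Kawarabayashi, P. Wollan. A shorter proof of the graph minor algorithm: the unique linkage theorem. *STOC*, 2010.

[16] J. Lagergren. Upper bounds on the size of obstructions and intertwines. *J. Combin. Theory Ser. B* 73, 1998.

[17] A. Leaf, P. Seymour. Tree-width and planar minors. *J. Combin. Theory Ser. B* 111, 2015.

[18] L. Morelle, I. Sau, G. Stamoulis, D. M. Thilikos. Faster parameterized algorithms for modification problems to minor-closed classes. *TheoretiCS* 3, Article 19, 2024.

[19] N. Robertson, P. Seymour. Graph minors. XXI. Graphs with unique linkages. *J. Combin. Theory Ser. B* 99, 2009.

[20] I. Sau, G. Stamoulis, D. M. Thilikos. $k$-apices of minor-closed graph classes. I. Bounding the obstructions. *J. Combin. Theory Ser. B* 161, 2023.

[21] R. Thomas. A Menger-like property of tree-width: the finite case. *J. Combin. Theory Ser. B* 48, 1990.
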